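# Existence and stability of two types of quasiperiodic partial synchrony in Stuart-Landau ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite ensembles of Stuart-Landau oscillators with nonlinear global coupling have attracting quasiperiodic partially synchronous states of both known types. For the scattered state with a frequency difference, we compute all the slow Floquet exponents, which vanish in the first-order phase approximation. They give an explicit stability criterion for arbitrary non-isochronicity. For isochronous oscillators we show that the Hopf-like breakdown of synchrony produces a stable two-cluster torus, and we find where the competing scattered branch becomes subcritical. For strong reactive coupling we locate the transition between the two types and determine the type reached from almost every initial condition, for any ensemble size.

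## I. Introduction

Identical oscillators that interact through a mean field need not end up synchronous or incoherent. If the coupling attracts at small mean field amplitudes and repels at large ones, both extremes can be unstable. The ensemble then sustains a mean field of intermediate size, and its units move quasiperiodically [1,2].

Rosenblum and Pikovsky [1] distinguished two forms of this *quasiperiodic partial synchrony* (QPS) in a Stuart-Landau ensemble. In QPS-I the mean frequency $\Omega$ of the oscillators differs from the frequency $\nu$ of the mean field. In QPS-II the two agree, and the oscillators are modulated. These authors derived the instability thresholds of synchrony. In the full model, the QPS states, their stability and the transition between them were established by simulation.

The obstacle to a theory is degeneracy. The phase approximation has $N-3$ constants of motion [3], so it cannot decide whether a QPS state attracts. At the Hopf-like threshold, $N-1$ pairs of eigenvalues cross the imaginary axis together. Here we resolve both degeneracies in the full model with finitely many oscillators.

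Section II fixes the model and the terminology. Section III treats QPS-I near the bunch states, Section IV the onset of QPS-II, and Section V the transition between them. Section VI compares the results with earlier work and states their limits.

## II. The ensemble and its partially synchronous states

The model of Ref. [1] is

$$
\dot a_k=(1+i\omega_0)a_k-(1+i\alpha)|a_k|^2a_k+F,\qquad F=(\varepsilon-\eta|A|^2)A. \tag{1}
$$

Here $k=1,\dots,N$, $\varepsilon=\varepsilon_1+i\varepsilon_2$, $\eta=\eta_1+i\eta_2$ and $A=\langle a\rangle=|A|e^{i\Theta}$. Angular brackets denote ensemble averages, a bar denotes a time average, and a star denotes complex conjugation.

By a QPS state we mean a solution with $A\neq0$ that becomes a nonconstant periodic orbit when common rotations are factored out. It lies on a two-torus. Changing $\omega_0$ only adds a common rotation, so the motion is quasiperiodic for all but countably many $\omega_0$. We may therefore set $\omega_0=\alpha$. A state is *stable* if all its Floquet exponents, except the two zeros along the torus, have negative real parts.

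For $\alpha=\eta_2=0$ the synchronous state has $|A|^2=r^2=(1+\varepsilon_1)/(1+\eta_1)$ and transversal eigenvalues $1-2r^2\pm\sqrt{r^4-\varepsilon_2^2}$ [1]. For $\varepsilon_2>1/2$ a complex pair crosses the imaginary axis at $\eta_1=1+2\varepsilon_1$.

We use the standard theorems on persistence of normally attracting manifolds [4], periodic averaging [5], and center manifolds and equivariant Hopf bifurcation [6].

## III. Scattered partial synchrony near the bunch states

### A. Floquet spectrum and stability criterion

Assume $\eta_1>0$ and $\eta_1+\alpha\eta_2>0$. Define

$$
\frac{\varepsilon}{\eta}=\rho^2+i\delta,\qquad (1-i\alpha)\eta=ge^{i\beta},\qquad q=\frac{1+i\alpha}{1-i\alpha},\qquad \varpi=\frac{g\delta(1-\rho^2)}{2\cos\beta},
$$

with $0<\rho<1$, $g>0$ and $|\beta|<\pi/2$. For $\delta=0$ the coupling vanishes on the *bunch states* $|a_k|=1$, $|A|=\rho$. For $n\ge2$ put

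$$
\gamma_n=-\frac{\varpi^2}{4}\,n\rho^{2n-2}\,q\left[2+(n-1)(1-\rho^2)(1+i\tan\beta)\right]. \tag{2}
$$

Then $\operatorname{Re}\gamma_n=-\frac14\varpi^2n\rho^{2n-2}b_n$, where

$$
b_n=2\,\frac{1-\alpha^2}{1+\alpha^2}+(n-1)(1-\rho^2)\,\frac{\eta_1-\alpha\eta_2}{\eta_1+\alpha\eta_2}. \tag{3}
$$

Let $\vartheta=\rho^{N-2}$. We write $O_*(x)$ for a quantity bounded by $C(\beta)N^Kx$, with an absolute constant $K$.

**Result 1.** *There are an absolute constant $K$ and a number $c(\beta)>0$ with the following property. Let $N\ge4$ and $N^K\vartheta\le c$. For all sufficiently small $\delta\ne0$, Eq. (1) has a QPS-I state in which the oscillators follow one motion relative to the mean field, with equal time lags, and*

$$\nu-\Omega=\varpi[1+O_*(\vartheta)]+O(\delta^2).$$

*Of its Floquet exponents, $N+1$ have negative real parts of order one, and two vanish. The other $N-3$ are*

$$
\Lambda_m=\gamma_m+\gamma^*_{N-m}+\varpi^2\rho^{2m-2}O_*(\vartheta)+O(\delta^3),\qquad 2\le m\le N/2, \tag{4}
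$$

*together with the conjugates of those with $m<N/2$.*

Since $b_n$ is linear in $n$, Eq. (4) gives the following criterion for fixed $\alpha,\eta,\rho$, every sufficiently large $N$, and small $\delta$:

$$
\text{stable if } b_2>0\text{ and }\eta_1\ge\alpha\eta_2;\qquad \text{unstable if } b_2<0\text{ or }\eta_1<\alpha\eta_2. \tag{5}
$$

For $\eta_2=0$ the stability condition is $\alpha^2<(3-\rho^2)/(1+\rho^2)$.

For $\alpha=\eta_2=0$ we have $\rho^2=\varepsilon_1/\eta_1$, $\varpi=\varepsilon_2(1-\rho^2)/2$ and $b_n\ge2$. The state is then stable whenever $N^K\vartheta\le c$, with $c$ absolute. This includes every $N\ge4$ at small $\rho$, and the range $1-\rho\ge K'\ln N/N$ for an absolute constant $K'$.

### B. Derivation

We take $c<e^{-2}$, so that $\rho<1-2/N$.

*Slow manifold.* Let $\delta=0$ and linearize at a non-collinear bunch state with $A=\rho$. Tildes denote first variations. The normal coordinates are $d_k=\operatorname{Re}(a_k^*\tilde a_k)$ and $x=\operatorname{Re}\tilde A$. With $y=\operatorname{Re}[(1+i\alpha)\langle ad\rangle]$ and $Z_2=\langle a^2\rangle$,

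$$
\dot d_k=-2d_k-2\rho^2x\operatorname{Re}(\eta a_k^*),\qquad \dot x=-2\rho^2\eta_1x-2y,
$$

$$
\dot y=-2y-\rho^2x\operatorname{Re}[(1+i\alpha)(\eta+\eta^*Z_2)].
$$

Thus $N-1$ normal eigenvalues equal $-2$. The other two have negative sum and product

$$
2\rho^2g\operatorname{Re}\left(e^{i\beta}-e^{-i\beta}Z_2\right). \tag{6}
$$

On the cycle constructed below, $Z_2=\rho^2+O_*(\vartheta)$, so this product is positive. A neighborhood of that cycle in the set of bunch states therefore persists for small $\delta$ as a smooth, attracting, locally invariant manifold. It inherits the symmetries of Eq. (1).

Write $a_k=r_k^{1+i\alpha}z_k$ with $z_k=e^{i\varphi_k}$. Then, exactly,

$$
\dot r_k/r_k=1-r_k^2+\operatorname{Re}(F/a_k),\qquad \dot\varphi_k=\operatorname{Im}(H/a_k),\qquad H=(1-i\alpha)F.
$$

On the slow manifold $F=O(\delta)$ and $\dot r_k=O(\delta^2)$. Hence $r_k=1+\frac12\operatorname{Re}(Fz_k^*)+O(\delta^2)$, and

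$$
\dot z_k=\tfrac12\left(H-H^*z_k^2\right)+\tfrac18\left(q^*H^{*2}z_k^3-qH^2z_k^{-1}\right)+O(\delta^3). \tag{7}
$$

The remainder is small together with its derivatives. Here $H=ge^{i\beta}(\kappa+i\delta)A$, where $\kappa=\rho^2-|A|^2=O(\delta)$ is real.

*Cycles of the leading-order flow.* The first term of Eq. (7) is a Möbius flow for any $H(t)$, so it conserves cross-ratios [3]. Following Ref. [7], put

$$
z_k=e^{i\chi}\frac{s_k-w}{1-w^*s_k},\qquad s_k=e^{i\psi_k},\qquad |w|<1.
$$

This flow leaves the $s_k$ fixed, and $\dot w=-\frac12(1-|w|^2)He^{-i\chi}$. The order parameter $Z=e^{-i\chi}\langle z\rangle$ is

$$
Z=-w(1-V),\qquad V=(|w|^{-2}-1)\sum_{n\ge1}C_nw^{*n},\qquad C_n=\langle s^n\rangle.
$$

To leading order $w$ moves on the curve $|Z|=\rho$, and $\kappa$ is fixed by tangency to it. Write the curve as $w=e^{\xi(\theta)+i\theta}$. Then

$$
e^\xi|1-V|=\rho,\qquad \dot\theta=\frac{g\delta\,(1-e^{2\xi})}{2\operatorname{Im}\left[e^{-i\beta}(\xi'+i)/(1-V)\right]}. \tag{8}
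$$

For equally spaced points $\psi_k=2\pi k/N$,

$$
V=V_0=(|w|^{-2}-1)\frac{w^{*N}}{1-w^{*N}}.
$$

In the strip $|\xi-\ln\rho|\le1/(4N)$ we have $1-|w|^2\ge1/N$ and $|w|^N\le1/2$. There $V_0$ and its first three derivatives in $(\xi,\theta)$ are $O_*(\vartheta)$. By the implicit function theorem, Eq. (8) defines a closed curve $\xi=\ln\rho+O_*(\vartheta)$, traversed in time $T=2\pi|\varpi|^{-1}[1+O_*(\vartheta)]$.

Nearby choices of the $s_k$ also give closed curves. On the equally spaced cycle $\langle z^2\rangle e^{-2i\chi}=w^2+O_*(\vartheta)$, which justifies the value of $Z_2$ used above.

*Existence.* Rotating $w$ by $2\pi/N$ amounts to relabeling the oscillators cyclically. Consider the map of a cross-section that follows the flow for $1/N$ of a cycle and then undoes this relabeling.

In the time $|\delta|t$ the flow has a smooth limit as $\delta\to0$. In this limit the map is just the relabeling of the cross-ratios. The Fourier modes $m=0,\pm1$ of the $\psi_k$ are the Möbius directions, so the eigenvalues of the map are $e^{2\pi im/N}$ with $2\le m\le N-2$. None equals one, and the fixed point persists for small $\delta$.

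During a cycle $Z$ winds once around the origin. The function $(s_k-w)/(1-w^*s_k)$ has no zero in the disc and does not wind. Every oscillator therefore slips by one turn relative to the mean field, which gives the stated $\nu-\Omega$.

*Drift of the cross-ratios.* Transform the second term of Eq. (7) to the variables $s_k$ and express $H$ through $\dot w$. This gives

$$
\dot s=\frac{1}{2(1-|w|^2)^3}\left[q^*\dot w^{*2}\frac{(s-w)^3}{1-w^*s}-q\dot w^2\frac{(1-w^*s)^3}{s-w}\right].
$$

Quadratic polynomials in $s$ are Möbius fields and leave cross-ratios unchanged. Modulo such polynomials,

$$
\dot s\equiv\frac{q^*\dot w^{*2}s^3}{2(1-w^*s)}-\frac{q\dot w^2}{2(s-w)}.
$$

Expand in powers of $w$ and integrate over one cycle. Up to Möbius transformations and an $O(\delta^2)$ remainder, $\psi_k$ is displaced by

$$
D_k=-\operatorname{Im}\sum_{n\ge2}qJ_ne^{-in\psi_k},\qquad J_n=\oint w^{n-2}\dot w^2dt=\int_0^{2\pi}w^n(\xi'+i)^2|\dot\theta|\,d\theta. \tag{9}
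$$

*Linearization.* At the equally spaced configuration all $D_k$ are equal, which is a pure rotation. The Jacobian of $D$ is circulant, so Fourier modes diagonalize it.

For $\tilde\psi_k=e^{-im\psi_k}$ we have $\tilde C_n=in$ if $n\equiv m\pmod N$, and $\widetilde{C_n^*}=-in$ if $n\equiv-m$. All other variations of the $C_n$ and $C_n^*$ vanish. The eigenvalue of this mode is

$$
L_m=\frac i2\sum_{n\equiv m}q\tilde J_n-\frac i2\sum_{n\equiv-m}q^*\widetilde{J_n^*}+\sum_{n\equiv0}n\operatorname{Re}(qJ_n). \tag{10}
$$

The multipliers of the return map are $1+L_m+O(\delta^2)$. Hence $\Lambda_m=L_m/T+O(\delta^3)$.

We first evaluate Eq. (10) with $V_0$ replaced by zero. The base curve is then a circle, $\dot\theta=\varpi$, and all $J_n$ vanish. Equation (8) gives $\tilde\xi=\operatorname{Re}\tilde V$, and Eq. (9) gives

$$
\tilde J_n=-|\varpi|\rho^n\int_0^{2\pi}e^{in\theta}\left[\Big(n-1-\frac{2\rho^2}{1-\rho^2}\Big)\tilde\xi+(\tan\beta-2i)\tilde\xi'-\tan\beta\operatorname{Im}\tilde V\right]d\theta.
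$$

The integrals of $\tilde\xi$, $\tilde\xi'$ and $\operatorname{Im}\tilde V$ against $e^{in\theta}$ equal $\pi(1-\rho^2)\rho^{n-2}\tilde C_n$ multiplied by $1$, $-in$ and $-i$, respectively. Therefore

$$
\tilde J_n=\pi|\varpi|\rho^{2n-2}\left[2+(n-1)(1-\rho^2)(1+i\tan\beta)\right]\tilde C_n.
$$

Consequently $L_m/T=\sum_{n\equiv m}\gamma_n+\sum_{n\equiv-m}\gamma_n^*$.

*Finite-size error.* The exponents are exponentially small in $m$, so the error must be bounded mode by mode. Let $2\le m\le N/2$. Every positive $n\equiv\pm m$ satisfies $n\ge m$. Thus the variations of $V$ and $V^*$, and their derivatives, are $O_*(\rho^{m-2})$ in the strip.

Now replace $V_0$ by $\lambda V_0$, with $0\le\lambda\le1$, and differentiate with respect to $\lambda$. The integrand of $\tilde J_n$ is $w^n$ times an expression linear in these variations. Its denominators are bounded below by constants or by powers of $1/N$, and each term of its $\lambda$-derivative contains $V_0$ or a derivative of $V_0$. Restoring $V_0$ therefore changes $\tilde J_n$ by

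$$
|\varpi|\,n^2\big(\rho e^{1/4N}\big)^n\,O_*(\rho^{m-2}\vartheta).
$$

The same bound holds for $\widetilde{J_n^*}$. Since $(\rho e^{1/4N})^N\le1/2$, the sum over $n\equiv\pm m$ is $|\varpi|O_*(\rho^{2m-2}\vartheta)$.

The last sum in Eq. (10) vanishes at $\lambda=0$ and starts at $n=N$. By the same argument it is $|\varpi|O_*(\rho^N\vartheta)$, and $\rho^N\le\rho^{2m-2}$. The terms $\gamma_n$ with $n>N$ and the correction to $T$ obey the error bound in Eq. (4) as well. This proves Result 1.

### C. The finite-size threshold

For $\alpha=\eta_2=0$ the existence range is sharp. *For $N\ge3$ and small $\varepsilon_2\neq0$, the scattered QPS-I state exists if $\rho<1-2/N$. If $\rho>1-2/N$, no trajectory starting near the bunch states has $\nu\ne\Omega$.*

In this case the product (6) is positive at every non-collinear bunch state. For equally spaced $s_k$,

$$Z=\frac{w^{*N-1}-w}{1-w^{*N}},$$

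which vanishes only at $w=0$. Along the Möbius flow with $H=\langle z\rangle$, the modulus $|Z|$ grows at the rate $|Z|\langle\sin^2(\varphi-\Theta)\rangle>0$. So $|Z|$ has no critical point away from $w=0$.

As $|w|\to1$, all the $z_k$ but at most one merge, and $\liminf|Z|\ge1-2/N$. For $\rho<1-2/N$ the set $|Z|\le\rho$ is thus a compact disc. The velocity does not vanish on its boundary, and the existence argument above applies.

Conversely, at $\varepsilon_2=0$ Eq. (1) is the gradient flow of

$$\tfrac14\sum_k(|a_k|^2-1)^2+\tfrac14N\eta_1(|A|^2-\rho^2)^2.$$

Its small sublevel sets remain trapping for small $\varepsilon_2$. Inside them, an oscillator in antiphase with $A$ would force $|A|\le1-2/N+o(1)$. For $\rho>1-2/N$ a phase slip is therefore impossible.

## IV. Beyond the Hopf-like threshold

From now on $\alpha=\eta_2=0$ and $\varepsilon_1>1$. For $\varepsilon_2>1/2$ put

$$
\Gamma=2(1+\varepsilon_1),\qquad \sigma=\sqrt{\varepsilon_2^2-1/4},\qquad \tau=\sigma^{-2},\qquad \Delta=\Gamma^2+4\sigma^2.
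$$

**Result 2.** *Consider the threshold $\eta_1=1+2\varepsilon_1$.*

*(a) If $\varepsilon_1\ge3/2$ and $\varepsilon_2^2\ge17/20$, a stable two-cluster QPS-II state bifurcates supercritically from synchrony. This holds for every even $N$ and every sufficiently large odd $N$.*

*(b) For $N\ge5$ a scattered QPS-II state also bifurcates. It is subcritical for $\varepsilon_2<\varepsilon_2^c$ and supercritical for $\varepsilon_2>\varepsilon_2^c$, where*

$$
\varepsilon_2^c=\frac12\sqrt{\frac{3\varepsilon_1+1}{\varepsilon_1-1}}. \tag{11}
$$

*For $\varepsilon_2\ne\varepsilon_2^c$, it is unstable near onset whenever $\sigma^2\ge\Gamma$.*

*Normal form.* Put $a_k=e^{i\Theta}(\varrho+u_k)$, with $\varrho=|A|$, $u=x+iy$ and $\langle u\rangle=0$. With $M=\varrho(3x^2+y^2+2ixy)+|u|^2u$, Eq. (1) becomes

$$
\dot\varrho+i\varrho\dot\Theta=(1+\varepsilon)\varrho-(1+\eta_1)\varrho^3-\langle M\rangle,
$$

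$$
\dot u_k=(1-2\varrho^2-i\dot\Theta)u_k-\varrho^2u_k^*-M_k+\langle M\rangle.
$$

At threshold $r^2=1/2$, and $\varrho$ relaxes at the rate $\Gamma$. The linear equations $\dot x=-x/2+\varepsilon_2y$, $\dot y=y/2-\varepsilon_2x$ are solved by

$$
x=\zeta+\zeta^*,\qquad y=v\zeta+v^*\zeta^*,\qquad \dot\zeta=i\sigma\zeta,\qquad v=v_1+iv_2=\frac{1/2+i\sigma}{\varepsilon_2}.
$$

Note that $|v|=1$. A force $(f_x,f_y)$ contributes $(f_y-v^*f_x)/(2iv_2)$ to $\dot\zeta$.

The quadratic terms are removed by adding to $(x_k,y_k)$ the shift

$$r\left[(X_0,Y_0)|\zeta_k|^2+\big((X_2,Y_2)\zeta_k^2+\text{c.c.}\big)\right]$$

minus its ensemble mean. Solving the linear equations at the frequencies $0$ and $2\sigma$ gives

$$
X_0=2\tau,\qquad X_2=\frac{v_1(v^3+4v-9v^*)}{3v_2^2},\qquad Y_2=\frac{4v_1(v^2-2)}{3v_2^2}.
$$

Any second-order shift $r(X,Y)$ generates the force $-(3xX+yY,\;xY+yX)$. Its resonant contribution to $\dot\zeta$ is $-(2+\frac{i}{2\sigma})X\zeta$ for a constant shift, and $v^*(\frac{X}{iv_2}-Y)\zeta^*$ for a shift proportional to $e^{2i\sigma t}$. There are four sources of cubic terms.

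1. The shift above gives $(K_0+K_2)|\zeta_k|^2\zeta_k-K_0\langle|\zeta|^2\rangle\zeta_k-K_2\langle\zeta^2\rangle\zeta_k^*$, where $K_0=-\tau(4+\frac i\sigma)$ and $K_2=2\tau-\frac i\sigma(4-\frac\tau6)$.
2. The term $-|u|^2u$ gives $-4|\zeta_k|^2\zeta_k$.
3. The deviation $\varrho-r$ acts as a shift with $Y=0$ and $X=-\frac8\Gamma\langle|\zeta|^2\rangle-\big[\frac{3+v^2}{\Gamma+2i\sigma}\langle\zeta^2\rangle+\text{c.c.}\big]$.
4. The deviation $\dot\Theta-\varepsilon_2=-2\langle xy\rangle$ gives $-\frac i\sigma\big(2\langle|\zeta|^2\rangle\zeta_k+\langle\zeta^2\rangle\zeta_k^*\big)$.

With $\mu=1-2r^2$, the cubic normal form on the center manifold is

$$
\dot\zeta_k=(\mu+i\sigma)\zeta_k+c_1\big(|\zeta_k|^2\zeta_k-\langle|\zeta|^2\zeta\rangle\big)+c_2\langle\zeta^2\rangle\zeta_k^*+c_3\langle|\zeta|^2\rangle\zeta_k,
$$

where

$$
c_1=-4-2\tau-\frac i\sigma\Big(4+\frac{5\tau}6\Big),\qquad c_2=-2\tau+\frac i\sigma\Big(3-\frac\tau6\Big)+\frac{2+2i/\sigma}{\Gamma+2i\sigma},\qquad \operatorname{Re}c_3=4\tau+\frac{16}\Gamma. \tag{12}
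$$

Both branches below exist by the equivariant Hopf theorem. Their exponents are those of the cubic form up to $o(\mu)$. They are of type II, because $|u_k|<|A|$ prevents phase slips.

*Two clusters.* Let $\zeta_k=\pm Re^{i\omega t}$ in equal numbers. Then $R^2=-\mu/\operatorname{Re}(c_1+c_2+c_3)$, and

$$
\operatorname{Re}(c_1+c_2+c_3)=-4+\frac{16}\Gamma+\frac{2\Gamma+4}\Delta.
$$

This is negative for $\Gamma\ge5$. The branch is then supercritical and stable within the two-cluster subspace.

The remaining perturbations have zero sum within each cluster. In the rotating frame they obey $\dot{\tilde\zeta}=R^2[(c_1-c_2)\tilde\zeta+(c_1+c_2)\tilde\zeta^*]$. The trace of this system is $-2R^2[4+(2\Gamma+4)/\Delta]<0$. Its determinant is $-4R^4\operatorname{Re}(c_1c_2^*)$, where

$$
\operatorname{Re}(c_1c_2^*)=\tau\Big(-4+\frac{13}6\tau+\frac5{36}\tau^2\Big)-\frac{8\Gamma+(12\Gamma+\frac{14}3)\tau+\frac53\Gamma\tau^2}{\Delta}.
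$$

The first parenthesis increases with $\tau$ and equals $-1/324$ at $\tau=5/3$, that is, at $\varepsilon_2^2=17/20$. The determinant is therefore positive, which proves (a) for even $N$.

The cluster equations and their transversal linearizations depend on $N$ only through the cluster weights. All inequalities are strict, so they persist for the weights $(N\pm1)/2N$ with $N$ large.

*Scattered state.* Let $\zeta_k=Re^{i\omega t+i\theta_k}$ with $\theta_k=2\pi k/N$. Then $R^2=-\mu/\operatorname{Re}(c_1+c_3)$, and $\operatorname{Re}(c_1+c_3)=-4+2\tau+16/\Gamma$. This changes sign at the value (11).

Multiply $\zeta_k$ by $1+p_1e^{-2i\theta_k}+p_2^*e^{2i\theta_k}$. For $N\ge5$ the linearized equations close:

$$
\dot p_1=R^2[c_1(p_1+p_2)+2c_2p_1],\qquad \dot p_2=R^2c_1^*(p_1+p_2).
$$

In units of $R^2$, the eigenvalues satisfy $\lambda_1+\lambda_2=2(\operatorname{Re}c_1+c_2)$ and $\lambda_1\lambda_2=2c_2c_1^*$. Hence

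$$
|\lambda_1|^2\operatorname{Re}\lambda_2+|\lambda_2|^2\operatorname{Re}\lambda_1=4\operatorname{Re}c_1\,\operatorname{Re}[c_2^*(c_1+c_2)].
$$

Since $\operatorname{Re}c_1<0$, some eigenvalue is unstable if the last factor is negative. By Eq. (12),

$$
\Delta\operatorname{Re}[c_2^*(c_1+c_2)]=(1+\tau)\Big(5+\frac\tau6\Big)(\Gamma^2\tau+4)-8\Gamma(1+\tau)-20-\frac{46}3\tau-\frac73\Gamma\tau^2.
$$

For $\tau\le1/\Gamma\le1/2$ this is at most $-\frac{35}{12}\Gamma+\frac{16}3\tau+\frac23\tau^2<0$. This proves (b).

## V. Strong reactive coupling and the change of type

Let $\eta_1>1+2\varepsilon_1$, and define

$$
S_0=\frac{\varepsilon_1-1}{\eta_1-3}\in(0,\tfrac12),\qquad P_0=1-2S_0.
$$

Note that $P_0<S_0$ exactly when $\eta_1<3\varepsilon_1$.

**Result 3.** *(a) Let $N\ge2$ and $\eta_1\ne3\varepsilon_1$. For almost every initial condition, the following holds once $\varepsilon_2$ is large enough. The trajectory enters a prescribed neighborhood of the set $|A|^2=S_0$, $|a_k-A|^2=P_0$ and stays there. If $\eta_1<3\varepsilon_1$, every difference $\Theta-\arg a_k$ is eventually bounded. If $\eta_1>3\varepsilon_1$, each grows at a mean rate $\varepsilon_2+O(1)$.*

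*(b) For even $N\ge4$ and large $\varepsilon_2$ there is a QPS state with two equal clusters. Its nontrivial exponents have negative real parts of order one, except for*

$$
\Lambda=-\frac{S_0P_0}{\varepsilon_2^2}\left(\varepsilon_1-5+14S_0\right)+O(\varepsilon_2^{-3}), \tag{13}
$$

*which has multiplicity $N-2$. On a compact $\eta_1$-interval around $3\varepsilon_1$, the state changes from QPS-II to QPS-I at a single point*

$$
\eta_1=3\varepsilon_1+O(\varepsilon_2^{-2}). \tag{14}
$$

*There $\nu-\Omega$ jumps from zero to $\varepsilon_2+O(\varepsilon_2^{-1})$.*

For $S_0\ge1/3$ the parenthesis in Eq. (13) is at least $\varepsilon_1-1/3>0$. The state is thus stable throughout the QPS-II range and across the transition. For $\varepsilon_1=3$ it is stable for $7<\eta_1<17$. As in Section IV, these stable states persist for large odd $N$.

### A. The type reached from almost all initial conditions

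Put $A=Be^{i\varepsilon_2t}$ and $u_k=a_k-A$. Averaging over the fast phase $\varepsilon_2t$ gives

$$
\dot B=\left[1+\varepsilon_1-(1+\eta_1)|B|^2-2\langle|u|^2\rangle\right]B,\qquad \dot u_k=(1-2|B|^2-|u_k|^2)u_k+\langle|u|^2u\rangle.
$$

On the space $\langle u\rangle=0$, with the metric $|dB|^2+\langle|du|^2\rangle$, this is the gradient flow of

$$
W=\tfrac14\big\langle(|u|^2-P_0)^2\big\rangle+(|B|^2-S_0)\big(\langle|u|^2\rangle-P_0\big)+\tfrac14(1+\eta_1)(|B|^2-S_0)^2.
$$

Since $\eta_1>3$, the polynomial $W$ is proper and nonnegative. It vanishes exactly on the set named in (a).

Every other critical point has an unstable direction. To see this, let $m=1-2|B|^2$. At a critical point, $(|u_k|^2-m)u_k=\ell$ is independent of $k$. The Hessian at fixed $B$ is

$$\big\langle(|u|^2-m)|\tilde u|^2+2(\operatorname{Re}u^*\tilde u)^2\big\rangle,\qquad\langle\tilde u\rangle=0.$$

- Suppose $\ell\ne0$, and rotate so that $\ell>0$. All $u_k$ are then real and nonzero. The negative ones have $u_k^2<m$ and the positive ones have $u_k^2>m$. As their sum vanishes, at least two are negative. The perturbation $\tilde u=(i,-i)$ on these two makes the Hessian negative.
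- Suppose $\ell=0$ and $u_1=0$. Each $|u_k|^2$ is $0$ or $m$. Moreover $m>0$, since if all $u_k$ vanish then $|B|^2$ is $0$ or $r^2<1/2$. A nonzero perturbation $\tilde u_1=-\tilde u_2$ orthogonal to $u_2$ makes the Hessian negative.
- Suppose $\ell=0$ and no $u_k$ vanishes. Then either $W=0$, or $B=0$ and $B$ grows at the rate $\varepsilon_1-1>0$.

Each bounded trajectory of an analytic gradient flow converges to a point. The initial conditions converging to points with an unstable direction form a null set, by the center-stable manifold theorem [8]. Thus $W\to0$ for almost every initial condition.

A polynomial has finitely many critical values, so $W$ decreases strictly on all its small positive level sets. For large $\varepsilon_2$ a corresponding sublevel set, taken in the averaging coordinates, traps the exact flow. Averaging on a finite time interval shows that the exact trajectory enters it.

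Inside this set, $P_0<S_0$ implies $|u_k|<|A|$, so $\arg a_k-\Theta$ stays bounded. If $P_0>S_0$, then $\arg a_k-\arg u_k$ stays bounded instead. Since $\dot\Theta=\varepsilon_2+O(1)$ and $\dot u_k=O(1)$, part (a) follows.

### B. The two-cluster torus

*Existence and type.* Put $a_k=A\pm u$, $S=|A|^2$, $P=|u|^2$, $I=S+P$ and $\psi=\Theta-\arg u$. With $G=1+\varepsilon_1-(1+\eta_1)S-2P$, the exact equations are

$$
\dot S=2S(G-P\cos2\psi),\qquad \dot P=2P(1-2S-P-S\cos2\psi),\qquad \dot\psi=\varepsilon_2+I\sin2\psi. \tag{15}
$$

The averaged planar system has the equilibrium $(S_0,P_0)$, with negative trace and determinant $4S_0P_0(\eta_1-3)>0$. Hence Eq. (15) has a locally unique attracting solution near it. This solution is $\pi$-periodic in $\psi$ and depends smoothly on $1/\varepsilon_2$ and $\eta_1$.

The symmetry $(\varepsilon_2,\psi)\to(-\varepsilon_2,-\psi)$ makes its values at $\psi=0$ even in $1/\varepsilon_2$. Thus $S-P=3S_0-1+O(\varepsilon_2^{-2})$ at $\psi=0$ and $\pi$, and this estimate can be differentiated in $\eta_1$.

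The ratio $a_k/A=1\pm\sqrt{P/S}\,e^{-i\psi}$ winds around the origin exactly when $P>S$ at these phases. It then makes one turn per $2\pi$ of $\psi$. This proves Eq. (14) and the size of the jump.

*Evaporation exponents.* Perturb the cluster $A+u$ by $\tilde a=u(X+iY)$, keeping $A$ fixed. With $h=\sqrt{SP}$, the matrix of the linearized system for $(X,Y)$ is

$$
(m_{jl})=\begin{pmatrix}-2P-6h\cos\psi&-2S\sin2\psi-2h\sin\psi\\-2h\sin\psi&2S\cos2\psi-2h\cos\psi\end{pmatrix}.
$$

The other cluster gives the same system with $\psi$ shifted by $\pi$. The ratio $k=X/Y$ obeys

$$\dot k=m_{12}+(m_{11}-m_{22})k-m_{21}k^2,$$

which averages to $\dot k=-2P_0k$. So there is a periodic solution $k=O(\varepsilon_2^{-1})$. One exponent is $\Lambda=\overline{m_{22}}+\overline{m_{21}k}$, and the other is $-2P_0+O(\varepsilon_2^{-1})$.

For periodic $f(t)$ and $U(\psi)$, averaging $d(fU)/dt$ gives the exact identity

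$$
\varepsilon_2\,\overline{fU'}=-\overline{\dot fU+fU'I\sin2\psi}. \tag{16}
$$

Terms that change sign under $\psi\to\psi+\pi$ average to zero. Below, $\simeq$ means equality up to $O(\varepsilon_2^{-1})$, with $S,P$ outside averages evaluated at $S_0,P_0$.

From Eq. (15), $G\simeq0$, $\dot G\simeq2(3+\eta_1)SP\cos2\psi$ and $\dot h\simeq-hI\cos2\psi$. Identity (16) then gives

$$
\varepsilon_2\overline{S\sin2\psi}\simeq-\tfrac12S(P+I),\qquad \varepsilon_2\overline{SP\sin2\psi}\simeq-SPI,
$$

$$
\varepsilon_2\overline{SG\sin2\psi}\simeq\tfrac12(3+\eta_1)S^2P,\qquad \varepsilon_2\overline{S^2\sin4\psi}\simeq0.
$$

One more application yields

$$
\varepsilon_2^2\,\overline{m_{22}}=-\varepsilon_2\,\overline{2SG\sin2\psi+S^2\sin4\psi}\simeq-(3+\eta_1)S^2P.
$$

Integrating the equation for $k$ gives $\varepsilon_2k\simeq S\cos2\psi+2h\cos\psi+k_0$. The condition $\overline{\dot k}=0$ reads

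$$S(P+I)-2Pk_0-4SP-S^2=0,$$

so $k_0=-S$. Finally, apply Eq. (16) with $f=hk$ and $U=-\cos\psi$:

$$
\varepsilon_2^2\,\overline{hk\sin\psi}\simeq\varepsilon_2\,\overline{\left[hm_{12}+hk(m_{11}-m_{22}-I)\right]\cos\psi}\simeq SPI-SP(2P+I)=-2SP^2.
$$

Therefore $\varepsilon_2^2\Lambda\simeq-SP[(3+\eta_1)S-4P]$. At $(S_0,P_0)$ the bracket equals $\varepsilon_1-5+14S_0$, which proves Eq. (13).

The independent calculation of Section IV provides a check. Near onset and for large $\varepsilon_2$, both give $\Lambda\approx-(\Gamma+2)P/(4\varepsilon_2^2)$, with $P\approx4R^2$.

## VI. Discussion and conclusions

The results account for several observations that Ref. [1] reports for $\varepsilon_1=3$.

- The oscillators are scattered at $\varepsilon_2=0.3$. Result 1 shows that the scattered state attracts at small $\varepsilon_2$.
- They form clusters at $\varepsilon_2=3$. There $\sigma^2=8.75>\Gamma=8$, so near onset the scattered state is unstable and a two-cluster state is stable.
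- The change of type was found at $\eta_1\approx8.8$ for $\varepsilon_2=3$. The leading term of Eq. (14) is $9$.
- Hysteresis was reported at $\varepsilon_2=0.95$, and a smooth onset at $\varepsilon_2=3$. These values lie on opposite sides of $\varepsilon_2^c=\sqrt5/2$.

Result 2 also shows that a stable clustered branch emerges continuously at $\varepsilon_2=0.95$, although the simulations along that cut showed a jump.

The closest precursor of Section III is the work of Ronge, Zaks and Pereira [9]. For perturbed active rotators they averaged the drift of the cross-ratios and proved that the splay configuration is a fixed point of this drift. They tested its hyperbolicity numerically and conjectured that it is generic. The averaging strategy is theirs, and a related perturbation theory appears in Ref. [10]. Equation (4) supplies the whole spectrum in closed form for model (1), with an error bound that resolves its exponentially small part.

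For linearly coupled Stuart-Landau oscillators, León and Pazó [11] derived second-order phase equations of the same kind as Eq. (7). Clusella and Politi [12] computed the stability of partial synchrony in that model by numerical Fourier truncation. More recent work treats exact reductions for specially restricted couplings [13] and clusters in two-group ensembles [14].

The general cubic normal form for Hopf bifurcation with permutation symmetry, and its symmetric branches, are known from Dias and Rodrigues [15]. What Section IV adds is the coefficients (12) and their consequences for this model. Schmidt and Krischer [16] studied modulated two-cluster states under a different nonlinear coupling, which conserves the mean-field oscillation. The geometric explanation of the frequency jump is due to Ref. [1].

Our results are asymptotic in three regimes: near the bunch states, near the Hopf-like line, and at large $\varepsilon_2$. The admissible size of $\delta$ in Result 1 is not claimed to be uniform in $N$. We have not located the folds that bound the bistable domains, and Result 3(a) determines the type of motion without classifying all attractors. Within these regimes, both types of quasiperiodic partial synchrony are attractors of the full finite ensemble, with explicit conditions for their stability.
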